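# Hook lengths and the large-$N$ entropy of topological defects in symmetric orbifold CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ behavior of the entanglement entropy across topological defects in $\mathcal M^{\otimes N}/S_N$ orbifolds. For every universal defect, the defect entropy is an elementary sum over the hook lengths of its Young diagram, up to an error $O(\sqrt N)$. Its largest magnitude is $\sqrt{N/24}\,\ln^2N+O(\sqrt N\ln N)$, and the extremal diagrams approach a parabola. This replaces the known bound of order $N\ln N$ and excludes the linear growth suggested by recent numerics. We also find the typical values and extend the results to all defects built from Verlinde lines of a rational seed.

## 1 Introduction

Symmetric orbifolds describe tensionless strings on $AdS_3$ [1] and carry a large family of non-invertible symmetries [2,3,4]. One way to probe the corresponding topological defects is to place them at an entangling surface [5,6,7]. For the universal defect labeled by a Young diagram $\lambda$ with $N$ boxes, Gutperle, Li, Rathore and Roumpedakis [8] found

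$$
S_{\mathcal A}=\frac c6\ln\frac L\epsilon-D_\lambda,\qquad D_\lambda=\frac1{N!}\sum_{g\in S_N}\chi_\lambda(g)^2\ln\chi_\lambda(g)^2 . \tag{1.1}
$$

The defect entropy is thus $\ln g_{\mathcal A}=-D_\lambda$. They showed that $D_\lambda\le2\ln\dim\lambda$, which can be of order $N\ln N$, and asked for a stronger bound and for the large-$N$ limit. Relative entropies between such defects were later studied in [9]. More recently, Rathore and Zhou [10] gave a quantum algorithm which estimates $D_\lambda$ with additive error $O(\sqrt N)$. They also reported numerics for $N\le30$ consistent with growth proportional to $N$.

In this note we answer both questions of [8]. Let $n_j$ be the number of boxes of $\lambda$ with hook length $j$, and let $\gamma$ be Euler's constant. We prove that, uniformly in $\lambda$,

$$
D_\lambda=\sum_{j\ge1}\frac{n_j}{j}\big(\ln n_j-\gamma\big)+O(\sqrt N), \tag{1.2}
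$$

where $0\ln0=0$, and that

$$
\max_{\lambda}D_\lambda=\sqrt{\frac N{24}}\,\ln^2N+O(\sqrt N\ln N). \tag{1.3}
$$

Typical representations have the same order of growth with smaller constants. The accuracy of the estimator of [10] can be reached classically in polynomial time. For a rational seed with $r$ primaries, the maximum over all defects built from Verlinde lines exceeds (1.3) by a factor $\sqrt r$. Along the way we correct the entropy given in [8] for maximally fractional defects.

Section 2 recalls the replica calculation and section 3 describes the defects. We treat universal defects in section 4 and non-universal ones in section 5. Section 6 discusses what remains open.

## 2 Entanglement across a topological defect

We use the torus prescription of [5–8]. With cutoffs $\epsilon$ and $L$, a topological defect $\mathcal I$ at the entangling surface gives

$$
S_{\mathcal A}=(1-\partial_K)\ln Z(K)\Big|_{K=1},\qquad Z(K)={\rm tr}\big[(\mathcal I\mathcal I^\dagger)^Ke^{-2\pi yH}\big],\qquad y=\frac{2\pi K}{\ln(L/\epsilon)} . \tag{2.1}
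$$

Suppose that $\mathcal I$ acts by a number $\Lambda(\mu)$ on each of finitely many sectors $\mu$. Suppose also that, as $y\to0$, the partition function of sector $\mu$ is $Q(\mu)e^{\pi c/6y}$ up to exponentially small relative corrections. If $P=Q|\Lambda|^2$ sums to one, then (2.1) gives

$$
S_{\mathcal A}=\frac c6\ln\frac L\epsilon-D,\qquad D=\sum_\mu P(\mu)\ln\frac{P(\mu)}{Q(\mu)} . \tag{2.2}
$$

This relative entropy form is due to [6]. We always take $L/\epsilon\to\infty$ before $N\to\infty$.

## 3 Topological defects in symmetric orbifolds

### 3.1 Universal defects

Twisted sectors are labeled by cycle types $\mu$, with $m_j$ cycles of length $j$ and $\ell(\mu)=\sum_jm_j$ cycles in total. The centralizer has order $z_\mu=\prod_jj^{m_j}m_j!$. The universal defect acts by $\Lambda=\chi_\lambda(\mu)$ [2], and $Q=1/z_\mu$ [8]. Hence

$$
P_\lambda(\mu)=\frac{\chi_\lambda(\mu)^2}{z_\mu},\qquad D_\lambda=\langle\ln z_\mu\rangle-{\rm Ent}(P_\lambda). \tag{3.1}
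$$

Brackets denote averages in $P_\lambda$, and ${\rm Ent}$ is the Shannon entropy. It lies between $0$ and $\ln p(N)\le\pi\sqrt{2N/3}$, where $p(N)$ is the number of partitions. This splitting underlies the algorithm of [10].

### 3.2 Non-universal defects

Let the seed be a unitary diagonal RCFT with $c_{\rm seed}>0$, $r$ primaries, characters ${\rm ch}_i$ and modular matrix $S$. A refined sector $\boldsymbol\mu$ has $m_{j,i}$ cycles of length $j$ carrying the primary $i$. We denote the primary on a cycle $C$ by $i_C$.

The states of this sector are the invariants of $\prod_{j,i}\mathbb Z_j\wr S_{m_{j,i}}$, a group of order $z_{\boldsymbol\mu}=\prod j^{m_{j,i}}m_{j,i}!$. In the projection onto invariants, the identity element contributes

$$
|{\rm ch}_i({\rm i}y/j)|^2\sim S_{0i}^2\,e^{\pi c_{\rm seed}j/6y}
$$

for each cycle. Any other element replaces $k$ of these factors by $|{\rm ch}_i(({\rm i}ky+s)/j)|^2$, with $k>1$ or $s\not\equiv0 \pmod j$, at least once. By modular covariance the new factor is $O(e^{\pi c_{\rm seed}j/6kd^2y})$, where $d$ is the reduced denominator of $s/j$. These terms are exponentially suppressed, so

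$$
Q(\boldsymbol\mu)=\frac1{z_{\boldsymbol\mu}}\prod_{C}S_{0i_C}^2 . \tag{3.2}
$$

The general defect built from Verlinde lines was constructed in [4]. One places the line $a$ on $N_a$ of the copies, attaches an irreducible representation $\lambda^a$ of $S_{N_a}$, and sums over the $S_N$ orbit. The label is a collection $\boldsymbol\lambda=(\lambda^a)$ of $r$ diagrams with $N$ boxes in total.

An arrangement of lines acts on a twisted sector only if it is constant along each cycle. The lines on a cycle then join into a single line on the cover. The eigenvalue is therefore

$$
\Lambda_{\boldsymbol\lambda}(\boldsymbol\mu)=\sum_f\ \prod_{C}\frac{S_{f(C)\,i_C}}{S_{0i_C}}\ \prod_a\chi_{\lambda^a}\big(f^{-1}(a)\big). \tag{3.3}
$$

Here $f$ assigns a line to each cycle so that the cycles in $f^{-1}(a)$ have total length $N_a$. The maximally fractional defects of [2,8] are those with only one nonempty diagram.

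## 4 Entropy of universal defects

### 4.1 Cycle statistics

We use the boson–fermion description of symmetric functions [11], which is also the basis of [10,12]. Multiplication by the power sum $p_j$ and its adjoint $p_j^\perp=j\,\partial/\partial p_j$ are oscillators, with orthonormal number states $p_\mu/\sqrt{z_\mu}$. Since the Schur function is $s_\lambda=\sum_\mu\chi_\lambda(\mu)p_\mu/z_\mu$, the measure $P_\lambda$ is the distribution of occupation numbers in the state $s_\lambda$. Writing $(m)_k=m(m-1)\cdots(m-k+1)$, we have

$$
j^k\big\langle(m_j)_k\big\rangle=\big\|(p_j^\perp)^ks_\lambda\big\|^2 . \tag{4.1}
$$

In fermionic terms, $s_\lambda$ has particles at the sites $\lambda_k-k$, $k\ge1$, and holes at all other integers. Boxes of $\lambda$ correspond to pairs of a hole and a particle to its right, and their distance is the hook length. By the Murnaghan–Nakayama rule, $p_j^\perp$ is the one-body operator which moves a fermion $j$ sites to the left.

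Let $x_1<\dots<x_{n_j}$ be the holes with a particle at distance $j$ to their right. The pairs $(x_k,x_l+j)$ with $k\le l$ are distinct boxes, so

$$
n_j\le\sqrt{2N}. \tag{4.2}
$$

The exact maximum of $n_j$ is studied in [13].

Our basic estimate is

$$
k!\,(n_j)_k\ \le\ \big\|(p_j^\perp)^ks_\lambda\big\|^2\ \le\ k!\,n_j^k . \tag{4.3}
$$

To prove it, split the sites into $j$ chains according to their residue mod $j$ and order the modes chain by chain. The infinite filled sea below the diagram plays no role. All hops are now between neighboring modes and carry no sign. The squared norm therefore counts pairs of $k$-step hopping histories with the same final configuration.

Divide the particles on each chain into maximal blocks of consecutive particles. The block attached to the filled sea never moves. Every other block has a hole immediately to its left, so there are exactly $n_j$ mobile blocks. Particles on a chain keep their order, so the final configuration determines the displacement of every particle.

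For the upper bound we ignore all obstructions except those between particles of the same block, which only adds histories. A history of $k_B$ hops in block $B$ is then a standard Young tableau whose shape lists the displacements. There are at most $k_B!$ pairs of such tableaux with equal shape. Interleaving the blocks gives at most

$$
\sum_{\sum k_B=k}\Big(\frac{k!}{\prod_Bk_B!}\Big)^2\prod_Bk_B!=k!\,n_j^k
$$

pairs. For the lower bound we keep only the histories in which $k$ distinct blocks each move their first particle once. These moves are allowed in any order and give $\binom{n_j}{k}k!^2$ pairs. This proves (4.3).

Setting $k=1$ gives

$$
u_j\equiv\langle m_j\rangle=\frac{n_j}{j},\qquad\langle\ell\rangle=W(\lambda)\equiv\sum_{\square\in\lambda}\frac1{h(\square)}, \tag{4.4}
$$

where $h$ is the hook length. For general $k$ we use $(n)_k\ge n^k-\binom k2n^{k-1}$ and find

$$
0\le k!\,u_j^k-\big\langle(m_j)_k\big\rangle\le k!\binom k2\frac{u_j^{k-1}}{j}. \tag{4.5}
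$$

The numbers $k!\,u^k$ are the factorial moments of the geometric distribution with mean $u$, so each oscillator is close to thermal. The entropy of that distribution is

$$
\phi(u)=(1+u)\ln(1+u)-u\ln u ,
$$

and it is the largest possible at the given mean. For any $s>0$ we have $\phi(u_j)\le sju_j-\ln(1-e^{-sj})$. Since $\sum_jju_j=N$, the sum over $j$ is at most $sN+\pi^2/6s$. Optimizing $s$, we obtain

$$
0\le{\rm Ent}(P_\lambda)\le\sum_j\phi(u_j)\le\pi\sqrt{2N/3}. \tag{4.6}
$$

### 4.2 The sum of reciprocal hook lengths

Next we estimate $W$. In this subsection $\lambda$ may have any number of boxes up to $N$, and we set $b=\sqrt{6N}$.

Let $\eta(x)$ equal one on $[k,k+1)$ if the site $k$ is occupied, and zero otherwise. Let $\theta(x)$ be the same function for the empty diagram. The boundary of $\lambda$, rotated by $45^\circ$ as in [14,15], is the graph of a function $\omega$. It satisfies $\omega'=1-2\eta$, and $\omega=|x|$ at large $|x|$. The area under it gives $\int x(\eta-\theta)\,dx=|\lambda|$.

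For $t\ge0$, the function

$$
n(t)=\int\big(1-\eta(x)\big)\eta(x+t)\,dx
$$

interpolates the $n_j$ linearly, with $n(0)=0$. The same integral with holes and particles exchanged equals $n(t)+t$. Let $\rho_w$ be the average of $\eta$ over a centered window of width $w$. Then

$$
\int\rho_w(1-\rho_w)\,dx=F(w)+\frac w6,\qquad F(w)=\frac2{w^2}\int_0^w(w-t)\,n(t)\,dt, \tag{4.7}
$$

and exchanging the order of integration gives

$$
\int_0^\infty F(w)\frac{dw}w=\int_0^\infty n(t)\frac{dt}t . \tag{4.8}
$$

On the right, $n_j$ is multiplied by $1/j$ plus a positive correction of size $O(j^{-3})$. By (4.2), the integral (4.8) lies between $W$ and $W+O(\sqrt N)$.

We compare $\rho_w$ with the density $\rho_*$ which equals $\frac12(1-x/b)$ for $|x|\le b$ and $\theta(x)$ elsewhere. It corresponds to the parabola

$$
\omega_*(x)=\frac{x^2+b^2}{2b}\quad(|x|\le b),\qquad\omega_*(x)=|x|\quad(|x|>b). \tag{4.9}
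$$

Direct integration gives

$$
\int\rho_*(1-\rho_*)\,dx=\frac b3,\qquad\int x(\rho_*-\theta)\,dx=N,\qquad\int x(\rho_w-\theta)\,dx=|\lambda|+\frac{w^2}{24}.
$$

For any $\rho\in[0,1]$ and any $x$,

$$
\rho(1-\rho)\le\rho_*(1-\rho_*)+\frac xb(\rho-\rho_*)-(\rho-\rho_*)^2 .
$$

This is an identity for $|x|\le b$, and it follows from the sign of $\rho-\rho_*$ for $|x|>b$. Integrating with $\rho=\rho_w$, we find for $w\le b$

$$
F(w)\le\frac b3+\frac{w^2}{24b}-\frac w6-\|\rho_w-\rho_*\|_2^2\le\frac b3-\|\rho_w-\rho_*\|_2^2 .
$$

For $w\le1$ we have $F(w)=wF(1)$, and for all $w$ we have $F(w)\le2N/w$. Hence the ranges $w<1$ and $w>b$ each contribute at most $b/3$ to (4.8). We conclude that

$$
W(\lambda)\le\sqrt{\frac N6}\,\big(\ln6N+4\big)-\int_1^b\|\rho_w-\rho_*\|_2^2\,\frac{dw}w \tag{4.10}
$$

and that

$$
W(\lambda)=\int_1^b\frac{dw}w\int\rho_w(1-\rho_w)\,dx+O(\sqrt N). \tag{4.11}
$$

Equation (4.11) determines $W$ for diagrams close to a smooth shape. Let $\sigma$ be a non-increasing density equal to $\theta$ for $|x|>C\sqrt N$. Suppose that $\eta-\sigma=-f'/2$, where $f$ is Lipschitz, vanishes for $|x|>C\sqrt N$, and obeys

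$$
\int_1^bdw\int\Big(\frac{f(x+w)-f(x)}w\Big)^2dx\le C\sqrt N . \tag{4.12}
$$

Then, with an error depending only on $C$,

$$
W(\lambda)=\frac12\ln N\int\sigma(1-\sigma)\,dx+O(\sqrt N). \tag{4.13}
$$

Indeed, the window average $\sigma_w$ satisfies $\|\sigma_w-\sigma\|_1\le w/4$ by monotonicity. Replacing $\rho_w$ by $\sigma$ therefore changes the inner integral of (4.11) by at most $\|\rho_w-\sigma_w\|_1+w/4$. The function $\rho_w-\sigma_w$ is a difference quotient of $-f/2$, supported on an interval of length $O(\sqrt N)$. Applying the Cauchy–Schwarz inequality in $x$ and then in $w$,

$$
\int_1^b\|\rho_w-\sigma_w\|_1\frac{dw}w\le O(N^{1/4})\Big(\int_1^b\|\rho_w-\sigma_w\|_2^2\,dw\Big)^{1/2}=O(\sqrt N),
$$

which proves (4.13).

Now take the diagram made of all boxes lying under the parabola (4.9). It has at most $N$ boxes, and $f=\omega-\omega_*$ is supported in $[-b,b]$ with $|f|\le2$. Hence (4.12) holds with $\sigma=\rho_*$.

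We reach exactly $N$ boxes by lengthening the first row. This leaves the hooks in the other rows unchanged, and a single row contributes at most $1+\ln N$ to $W$. Together with (4.10), we have shown

$$
\max_{|\lambda|=N}W(\lambda)=\sqrt{\frac N6}\,\ln N+O(\sqrt N). \tag{4.14}
$$

### 4.3 The hook formula for the defect entropy

By (3.1), it remains to compute $\langle\ln m_j!\rangle$. We fix $j$, drop it from $m_j$ and $u_j$, and denote by $\langle\cdot\rangle_0$ the average in the geometric distribution with the same mean $u>0$.

The geometric distribution is a mixture of Poisson distributions with mean $uX$, where $X$ is a unit exponential variable. For a Poisson distribution with mean $x$, the average of $\ln m!$ is $x\ln x-x$ plus its entropy. The average of $X\ln X$ is $1-\gamma$, and mixing increases entropy. Therefore

$$
0\le\langle\ln m!\rangle_0-u(\ln u-\gamma)\le\phi(u). \tag{4.15}
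$$

To compare the two averages we use the Laguerre polynomials $L_m(t)=\sum_k(-t)^k(m)_k/k!^2$. They obey $|L_m(t)|\le e^{t/2}$ for $t\ge0$ [16], and $\langle L_m(t)\rangle_0=e^{-ut}$. Combining this with (4.5),

$$
\delta(t)\equiv\big|\langle L_m(t)\rangle-e^{-ut}\big|\le\min\Big(\frac{ut^2}{2j}e^{ut},\ 2e^{t/2}\Big). \tag{4.16}
$$

We also use the elementary representations

$$
\ln m!=\int_0^1\Big[m-\frac{1-(1-s)^m}s\Big]\frac{ds}{-\ln(1-s)},\qquad(1-s)^m=\frac1s\int_0^\infty e^{-t/s}L_m(t)\,dt .
$$

The two distributions have the same mean, and $-\ln(1-s)\ge s$. It follows that

$$
\big|\langle\ln m!\rangle-\langle\ln m!\rangle_0\big|\le\int_0^1\frac{ds}{s^3}\int_0^\infty e^{-t/s}\delta(t)\,dt=\int_0^\infty\frac{(1+t)e^{-t}}{t^2}\,\delta(t)\,dt .
$$

We use the first bound in (4.16) for $t<T/u$ and the second for $t>T/u$. Since $(1+t)e^{-t}\le1$ and $2(1+t)e^{-t/2}\le3$, we obtain for any $T>0$

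$$
\big|\langle\ln m!\rangle-\langle\ln m!\rangle_0\big|\le\frac{e^T}{2j}+\frac{3u}T . \tag{4.17}
$$

Choose $T=\frac14\ln N$, with $N\ge2$, and sum over $j\le N$. The remainders in (4.15) and the Shannon entropy enter $D_\lambda$ with opposite signs, and both are controlled by (4.6). Thus

$$
\Big|D_\lambda-\sum_j\frac{n_j}j(\ln n_j-\gamma)\Big|\le\pi\sqrt{\frac{2N}3}+\frac12N^{1/4}(1+\ln N)+\frac{12\,W(\lambda)}{\ln N}. \tag{4.18}
$$

By (4.10) the right side is $O(\sqrt N)$ for all $\lambda$. This establishes (1.2).

The hook sum can be evaluated in nearly linear time. In fact the quantity $\langle\ln z_\mu\rangle$, which [10] estimate by quantum sampling, can be computed exactly. Let $\lambda$ have $d$ rows and put $\beta_k=\lambda_k+d-k$. The state $e^{vp_j^\perp}s_\lambda$ is a Slater determinant, so its squared norm is a Gram determinant:

$$
\sum_{q\ge0}\frac{(jv^2)^q}{q!^2}\big\langle(m_j)_q\big\rangle=\det_{1\le k,l\le d}\Bigg[\sum_{\substack{s,t\ge0\\ \beta_k-js=\beta_l-jt\ge0}}\frac{v^{s+t}}{s!\,t!}\Bigg]. \tag{4.19}
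$$

This polynomial in $v$ has degree at most $2N$ and can be found by exact interpolation in polynomial time. Binomial inversion of the factorial moments gives the distribution of each $m_j$, and hence $\langle\ln z_\mu\rangle$. A deterministic classical computation therefore gives $D_\lambda$ within $\ln p(N)$.

### 4.4 The largest defect entropy

By (4.2) we have $n_j\ln(n_j/\sqrt N)=O(\sqrt N)$ for every $j$. Equation (1.2) then implies, uniformly in $\lambda$,

$$
D_\lambda=\frac12\,W(\lambda)\ln N+O(\sqrt N\ln N). \tag{4.20}
$$

Inserting (4.14) proves (1.3).

There is also a bound with explicit constants. We have $\ln m!\le m\ln\frac{m+1}2$, and (4.5) gives $\langle m(m+1)\rangle\le2u^2+2u$. Jensen's inequality with the weight $m/u$ then yields

$$
\langle\ln m!\rangle\le u\ln(1+u)\le u\ln u+\phi(u).
$$

Using (4.2), (4.6) and (4.10), we find for every $N$ and $\lambda$

$$
D_\lambda\le\sqrt{\frac N{24}}\,\ln(2N)\,\big(\ln6N+4\big)+\pi\sqrt{\frac{2N}3}. \tag{4.21}
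$$

We now find the extremal shape. If $\lambda$ maximizes $D_\lambda$, then by (4.20) its value of $W$ is within $O(\sqrt N)$ of (4.14). The integral in (4.10) is then $O(b)$, so there is a $w\in[1,\sqrt b]$ with $\|\rho_w-\rho_*\|_2^2=O(b/\ln b)$.

Let $\omega_w$ be the window average of $\omega$, and put $f=\omega_w-\omega_*$. Then $f'=-2(\rho_w-\rho_*)$ and $\int f\,dx=w^2/12$. By Cauchy–Schwarz, the oscillation of $f$ on $[-b,b]$ is $O(b/\sqrt{\ln b})$.

Outside this interval, $f$ is non-negative and non-increasing in $|x|$. Hence the mean of $f$ on $[-b,b]$ is at most $1/24$, while $f(\pm b)\ge0$. So $|f|=O(b/\sqrt{\ln b})$ everywhere. Finally $|\omega-\omega_w|\le w/4$, and we arrive at

$$
\frac1{\sqrt N}\sup_x|\omega(x)-\omega_*(x)|=O\Big(\frac1{\sqrt{\ln N}}\Big). \tag{4.22}
$$

In row and column coordinates $(p,q)$, the limiting boundary is $\sqrt p+\sqrt q=(6N)^{1/4}$.

### 4.5 Typical representations and examples

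**Representations of large dimension.** Suppose that $(\dim\lambda)^2\ge N!\,e^{-3\sqrt N}$. Since $p(N)\le e^{\pi\sqrt{2N/3}}$, this holds for the representations of maximal dimension. It also holds with probability tending to one in the Plancherel measure $(\dim\lambda)^2/N!$.

Let $\sigma(x)=\frac1\pi\arccos(x/2\sqrt N)$ for $|x|\le2\sqrt N$, and $\sigma=\theta$ elsewhere. This is the density of the limit shape of [14,15]. Let $f$ be the difference between $\omega$ and that shape. The Vershik–Kerov variational formula [15], as stated in section 2.2 of [17], implies

$$
\ln\frac{N!}{(\dim\lambda)^2}\ge\frac18\iint\Big(\frac{f(x)-f(x')}{x-x'}\Big)^2dx\,dx'-o(\sqrt N)
$$

uniformly in $\lambda$, because its remaining terms are non-negative. This gives (4.12).

For the support condition we use the Robinson–Schensted correspondence. It bounds $(\dim\lambda)^2$ by the number of permutations with an increasing subsequence of length $\lambda_1$, so that $(\dim\lambda)^2/N!\le(e^2N/\lambda_1^2)^{\lambda_1}$. Hence $\lambda_1=O(\sqrt N)$, and likewise for the first column. Since $\int\sigma(1-\sigma)\,dx=8\sqrt N/\pi^2$, equations (4.13) and (4.20) give

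$$
D_\lambda=\frac2{\pi^2}\sqrt N\ln^2N+O(\sqrt N\ln N). \tag{4.23}
$$

The constant $2/\pi^2\approx0.2026$ is smaller than $1/\sqrt{24}\approx0.2041$. At large $N$, the defect of largest quantum dimension is therefore not the one which removes the most entanglement.

**Uniformly random representations.** Choose $\lambda$ uniformly among the $p(N)$ diagrams and then choose $\mu$ from $P_\lambda$. By column orthogonality, $\mu$ is also uniform. Put $\kappa=\sqrt{6N}/\pi$. The mean number of parts of $\mu$ is $\kappa\ln\kappa+O(\kappa)$ [18].

At most $p(N-k)$ partitions have exactly $k$ parts. By the Hardy–Ramanujan formula, the probability of $\ell=k$ is $O(e^{-k/\kappa})$ for $k\le N/2$, and larger $k$ are exponentially unlikely in $\sqrt N$. The positive part of $\ell-\kappa\ln\kappa$ thus has mean $O(\kappa)$. In view of the known mean of $\ell$, so does its absolute value.

By (4.4), $W(\lambda)$ is the conditional mean of $\ell$ given $\lambda$. Jensen's inequality and (4.20) now give

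$$
\frac1{p(N)}\sum_\lambda\Big|D_\lambda-\frac{\sqrt6}{4\pi}\sqrt N\ln^2N\Big|=O(\sqrt N\ln N). \tag{4.24}
$$

Almost all universal defects therefore have $D_\lambda\sim\frac{\sqrt6}{4\pi}\sqrt N\ln^2N$, with $\frac{\sqrt6}{4\pi}\approx0.1949$. The local growth exponent of this function is $\frac12+2/\ln N$, which is about $1.09$ at $N=30$. This is consistent with the apparently linear growth seen in [10].

**Staircases and squares.** For a specific diagram, (1.2) also gives the term of order $\sqrt N\ln N$. The staircase $(k,k-1,\dots,1)$ has $n_{2i-1}=k-i+1$ and no even hooks. The $k\times k$ square has $n_j=\min(j,2k-j)$. Their hook sums $W$ are $\frac k2(\ln k+\gamma+2\ln2-1)+O(\ln k)$ and $2k\ln2+O(1)$, respectively. In both cases, replacing $\ln n_j$ by $\ln k$ in (1.2) costs $O(k)$. We find

$$
D_{\rm staircase}=\frac k2\ln^2k+\Big(\ln2-\frac12\Big)k\ln k+O(k),\qquad D_{\rm square}=(2\ln2)\,k\ln k+O(k). \tag{4.25}
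$$

## 5 Entropy of non-universal defects

We now take one copy of the Fock space for each Verlinde line. Define the state $|\boldsymbol\lambda\rangle=\prod_as^{(a)}_{\lambda^a}$ and the operators

$$
\alpha^\dagger_{j,i}=\frac1{\sqrt j}\sum_aS_{ai}\,p^{(a)}_j .
$$

These are canonical oscillators because $S$ is unitary. Let $|\boldsymbol\mu\rangle$ be their normalized number states. Expanding the product of creation operators and comparing with (3.2) and (3.3) gives

$$
\langle\boldsymbol\lambda|\boldsymbol\mu\rangle=\sqrt{Q(\boldsymbol\mu)}\,\Lambda_{\boldsymbol\lambda}(\boldsymbol\mu).
$$

Hence $P=Q|\Lambda|^2$ is again a normalized distribution of occupation numbers, and

$$
D_{\boldsymbol\lambda}=\sum_{j,i}\Big\langle m_{j,i}\ln\frac j{S_{0i}^2}+\ln m_{j,i}!\Big\rangle-{\rm Ent}(P). \tag{5.1}
$$

### 5.1 Maximally fractional defects

Suppose that only $\lambda^a=\lambda$ is nonempty. Then the cycle type is distributed according to $P_\lambda$, and each cycle independently carries the primary $i$ with probability $|S_{ai}|^2$. Averaging $\ln|\Lambda|^2$ and using (4.4), we obtain the exact result

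$$
D_{\lambda,a}=D_\lambda+\Big(\sum_{\square\in\lambda}\frac1{h(\square)}\Big)\sum_i|S_{ai}|^2\ln\Big|\frac{S_{ai}}{S_{0i}}\Big|^2 . \tag{5.2}
$$

The last sum is the seed contribution found in [6,7]. In [8] its coefficient is given as $N$. That derivation sets the number of cycles equal to $N$, whereas only their total length is $N$. The correct coefficient is the harmonic number $\sum_{j\le N}1/j$ for the trivial representation, and it never exceeds the bound (4.10).

As a check, take the Ising duality line on all copies, with the trivial representation. Its square is a sum of $N+1$ distinct simple defects, labeled by the number of copies carrying the $\mathbb Z_2$ line. The coefficient of the leading exponential in $Z(2)$ must therefore be $N+1$. Our weights give $\frac1{N!}\sum_g2^{\ell(g)}=N+1$, while those of [8] give $2^N$.

### 5.2 General defects

The counting in section 4.1 applies to $\sqrt j\,\alpha_{j,i}$, which moves a fermion in $\lambda^a$ with amplitude $S_{ai}^*$. Two histories with the same endpoint have the same number $k_B$ of hops in each block. The pair therefore has the positive weight $\prod_Bv_B^{k_B}$, where $v_B=|S_{ai}|^2\le1$ for a block in $\lambda^a$. The total weight of the mobile blocks is

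$$
n_{j,i}=\sum_a|S_{ai}|^2\,n_j(\lambda^a)\le\sqrt{2N}. \tag{5.3}
$$

The upper bound in (4.3) becomes $k!\,n_{j,i}^k$. The lower bound becomes $k!$ times the sum of $v_{B_1}\cdots v_{B_k}$ over ordered tuples of distinct blocks. Since $\sum_Bv_B^2\le n_{j,i}$, that sum is at least $n_{j,i}^k-\binom k2n_{j,i}^{k-1}$. Thus (4.5) holds for $m_{j,i}$, with mean $n_{j,i}/j$.

The estimates (4.15) and (4.17) used nothing else about the distribution. The bound (4.6) holds with $N$ replaced by $rN$, and $\sum_{j,i}n_{j,i}/j=\sum_aW(\lambda^a)$. For a fixed seed, (5.1) therefore gives, uniformly in $\boldsymbol\lambda$,

$$
D_{\boldsymbol\lambda}=\sum_{j,i}\frac{n_{j,i}}j\Big(\ln\frac{n_{j,i}}{S_{0i}^2}-\gamma\Big)+O(\sqrt N). \tag{5.4}
$$

The hook numbers and the modular matrix are now mixed inside the logarithm.

As in (4.20), it follows that

$$
D_{\boldsymbol\lambda}=\frac12\ln N\sum_aW(\lambda^a)+O(\sqrt N\ln N).
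$$

We apply (4.10) to each diagram and use $\sum_a\sqrt{N_a}\le\sqrt{rN}$. By (4.14), the resulting bound is attained up to the error term when the $N_a$ are as equal as possible. Therefore

$$
\max_{\boldsymbol\lambda}D_{\boldsymbol\lambda}=\sqrt{\frac{rN}{24}}\,\ln^2N+O(\sqrt N\ln N). \tag{5.5}
$$

A maximizer must saturate both inequalities up to relative errors $O(1/\ln N)$. This forces $N_a/N\to1/r$, and by the argument leading to (4.22) each $\lambda^a$ approaches a parabola. For $r>1$ the extremal defects are thus far from maximally fractional.

## 6 Discussion

The entropy lost at a topological defect is governed by hook lengths and is at most of order $\sqrt N\ln^2N$. It is therefore small compared with the central charge $c=Nc_{\rm seed}$. By contrast, the entropy $\ln\dim\lambda$ of a defect inside the interval [8] can be of order $N\ln N$.

The slow growth is special to the von Neumann limit. At Rényi index $K>1$, the analog of $D_\lambda$ is $\frac1{K-1}\ln\big(\frac1{N!}\sum_g|\chi_\lambda(g)|^{2K}\big)$. For a representation of maximal dimension, the identity element alone makes this at least $\ln N!-\frac K{K-1}\ln p(N)$. The limits $N\to\infty$ and $K\to1$ thus do not commute, and a holographic replica calculation would have to take this into account.

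We have not determined the coefficient of $\sqrt N\ln N$ in the maxima (1.3) and (5.5). By (1.2) and (5.4), this is now an optimization problem involving only hook numbers. Our results also refer to the torus prescription (2.1). Other treatments of the entangling surface can give different constant terms [19,20], and their large-$N$ behavior in symmetric orbifolds is a separate question.
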